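\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\KK}{\mathbb K}\nc{\NN}{\mathbb N}\nc{\QQ}{\mathbb Q}
\nc{\A}{\mathfrak a}\nc{\B}{\mathfrak b}\nc{\fc}{\mathfrak c}
\nc{\D}{\mathfrak d}\nc{\fg}{\mathfrak g}\nc{\HH}{\mathfrak h}
\nc{\N}{\mathfrak n}\nc{\fp}{\mathfrak p}\nc{\SG}{\mathfrak S}
\nc{\cB}{\mathcal B}\nc{\cG}{\mathcal G}
\nc{\Sha}{\on{Sha}}\nc{\Sh}{\on{Sh}}\nc{\Quant}{\on{Quant}}
\nc{\id}{\on{id}}\nc{\pr}{\on{pr}}\nc{\ad}{\on{ad}}
\nc{\Ker}{\on{Ker}}\nc{\Imm}{\on{Im}}
\nc{\op}{\mathrm{op}}\nc{\cop}{\mathrm{cop}}
\nc{\ot}{\otimes}\nc{\pa}{\partial}\nc{\ve}{\varepsilon}

\begin{document}

\title[Shuffle algebras and quantization functors]
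{Shuffle algebras and quantization functors\\ of Lie bialgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\KK$ be a field of characteristic zero. A theorem of Enriquez describes the
universal quantization functors of Lie bialgebras that are compatible with duals
and doubles in terms of a set $\Sha(\KK)$ of products on shuffle algebras. We give
a short proof, which applies to all universal quantization functors. It has three
steps. 1) The obstruction to the quantum Yang--Baxter equation in a shuffle algebra
is a pair of operations of Lie bialgebras, subject to two explicit identities.
2) Such a pair is a coboundary. We see this by deforming a free Lie bialgebra into
one of Kac--Moody type, where an induction on the degree suffices. 3) The same
deformation shows that a quantization functor is determined, up to a rescaling, by
its values on free Lie bialgebras.
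\end{abstract}

\maketitle

\subsection*{Introduction}

Drinfeld asked whether Lie bialgebras can be quantized by universal formulas in the
bracket and cobracket \cite{D1,D2}. Etingof and Kazhdan obtained such formulas from
an associator \cite{EK}, and further constructions from an associator were given in
\cite{E3,T,S,PS}. Enriquez \cite{E1}, developing a proposal of Reshetikhin
\cite{R}, started from a different datum. The enveloping algebra of the free Lie
bialgebra on a Lie coalgebra is a tensor algebra. Its universal quantizations are
described by families $\omega=(B_{pq})$ of Lie polynomials, which also define
products on the shuffle algebras $\Sh^\omega(\A)$ of Lie algebras $\A$. Let
$\Sha(\KK)$ be the set of classes of these families, and $\Quant(\KK)$ the set of
classes of universal quantization functors. Restriction to free Lie bialgebras is a
map $\beta_\KK:\Quant(\KK)\to\Sha(\KK)$. The main theorem of \cite{E1} provides a
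section of $\beta_\KK$ and classifies the functors compatible with duals and
doubles. The constructions from associators do not address an arbitrary $\omega$,
and we know of no proof of this theorem other than the original one.

The purpose of this paper is to give a shorter proof. As in \cite{E1}, the first
step is to solve the quantum Yang--Baxter equation (QYBE). Let
$r=\sum a_i\ot b_i$ be the canonical element of the double $\D=\fg\oplus\fg^*$ of
a Lie bialgebra $\fg$. Call a series $\rho$ {\em admissible} if it is the sum of
$\hbar r$ and of a formal $\KK[[\hbar]]$-linear combination, independent of $\fg$,
of terms
$$
\hbar^j\sum P(a_{i_1},\ldots,a_{i_j})\ot M(b_{i_1},\ldots,b_{i_j}),\qquad j\geq2,
$$
where $P$ and $M$ are multilinear Lie polynomials. Such a series extends uniquely
to an element $R^\omega(\rho)$ of $\Sh^\omega(\fg)\ot\Sh^\omega(\fg^*)$ obeying the
quasitriangularity identities (Section \ref{s:R}).

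\begin{thm}\label{t:QYBE}
For each $\omega$ there is a unique admissible $\rho$ such that $R^\omega(\rho)$
solves QYBE in $\Sh^\omega(\D)^{\ot3}$ for every Lie bialgebra $\fg$ of finite type.
\end{thm}

The left coefficients of this $R$-matrix generate a quantization of $\fg$. To state
the main result, let $\cG_0$ be the group of universal endomorphisms $\theta$ of
Lie bialgebras with $\theta\equiv\id$ modulo $\hbar$, $\theta[x,y]=[\theta x,y]$
and $\theta_{\fg^*}=\theta_\fg^t$.

\begin{thm}\label{t:main}
There is a bijection $\ve_\KK:\Sha(\KK)\times\cG_0\to\Quant(\KK)$ such that
$\beta_\KK\circ\ve_\KK$ is the first projection. In particular,
$\alpha_\KK=\ve_\KK(\,\cdot\,,1)$ satisfies $\beta_\KK\circ\alpha_\KK=\id$. These
maps are functorial in $\KK$ and commute with $\on{Aut}(\KK[[\hbar]])$. Every
universal quantization functor is compatible with duals and doubles.
\end{thm}

In \cite{E1} the target of $\ve_\KK$ is the set of compatible functors. That this
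set is all of $\Quant(\KK)$ is stated without proof in the introduction of
\cite{EG}. We also recover the equality $\cG_0=1+\hbar\KK[[\hbar]]$ of \cite{E2}.
We normalize $B_{11}$, as in \cite{E2} and in the definition of $\beta_\KK$ in
\cite{E1}, and we take duals with the opposite coproduct, as in \cite{EG}. Remarks
\ref{r:weak} and \ref{r:cop} treat the variants of our definitions.

The plan of passing from $\omega$ to an $R$-matrix, and from there to a Hopf
algebra, is that of \cite{E1}. So is the differential that governs the
obstructions. The difference lies in the vanishing of the obstructions. In
\cite{E1} this requires universal algebras for the classical Yang--Baxter equation,
their normal ordering, universal shuffle algebras and a computation in free Lie
algebras. We use none of these. Instead we evaluate the obstruction on a family
$\B_t$ of Lie bialgebras (Appendix \ref{app}). At $t=0$ this family detects all
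universal identities. For $t\neq0$ the algebra $\B_t$ is generated by subbialgebras
of rank one, and the obstruction is removed by induction on the degree.

For $t\ne0$ the $\B_t$ are of the same kind as the Borel algebras without Serre
relations of \cite{EK6}. Lemma \ref{l:split} is a form of the Casimir argument of
Gabber and Kac \cite{GK}, and our induction was suggested by the construction of
the invariant form in \cite[Theorem 2.2]{K}. The proofs rely only on the
Poincar\'e--Birkhoff--Witt theorem (PBW) and on the descriptions of the quantum
dual and double recalled in Section \ref{s:dual}.

\section{$\Sha(\KK)$ and quantization functors}

We write $\mu$ for the bracket, $\delta x=x'\ot x''$ for the cobracket, a dot for
the adjoint action on tensors, and $x\wedge y=x\ot y-y\ot x$. Tensor products of
$\KK[[\hbar]]$-modules are completed. A Lie bialgebra is {\em of finite type} if it
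is $\NN$-graded with finite-dimensional components. This includes the
finite-dimensional ones, placed in degree $0$. Duals of graded spaces are graded
duals.

\subsection{Universal operations}

An {\em operation} is a $\KK$-linear combination of composites of tensor products
of $\mu$, $\delta$ and permutations, viewed as a natural map
$\fg^{\ot p}\to\fg^{\ot q}$ on Lie bialgebras. Since $\mu$ and $\delta$ can be
rescaled, an identity between operations holds separately for each number of
brackets and of cobrackets. A map between spaces such as $T(\fg)[[\hbar]]$ or
$S(\fg)^{\ot2}[[\hbar]]$ is {\em universal} if, on each homogeneous piece, it is a
formal $\KK[[\hbar]]$-linear combination of composites of $\mu$, $\hbar\delta$ and
permutations, independent of $\fg$. Such sums converge, because only finitely many
composites have given numbers of inputs and cobrackets. For Lie coalgebras we use
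the same terms, omitting $\mu$.

If $\fc$ is a Lie coalgebra, its cobracket extends as a cocycle to the free Lie
algebra $F(\fc)$, making it a Lie bialgebra. Let $C_n$ be the Lie coalgebra dual to
the free Lie algebra on $n$ generators. It is graded by weights in $\NN^n$, and
{\em multilinear} means of weight $(1,\ldots,1)$. Let $v_1,\ldots,v_n\in C_n$ be
dual to the generators. Let $L(n,q)$ be the multilinear part of the $q$th tensor
power of the free Lie algebra on $n$ generators. An element $P\in L(n,q)$ defines
an operation $P:\fg^{\ot n}\to\fg^{\ot q}$ made of brackets, and a transposed
operation $P^t:\fg^{\ot q}\to\fg^{\ot n}$ made of cobrackets. The first two parts
of the next lemma are due to Enriquez \cite{E2} and to Positselski (see \cite{EG}).

\begin{lemma}\label{l:detect}
1) Every operation $\fg^{\ot p}\to\fg^{\ot q}$ is a finite sum $\sum_jP_jM_j^t$,
with $P_j\in L(n_j,q)$ and $M_j\in L(n_j,p)$.

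2) An operation is zero if, for all $n$, it kills the multilinear part of
$C_n^{\ot p}\subset F(C_n)^{\ot p}$.

3) For an endomorphism $D$ of $\fg$, let $D_i$ be its action on the $i$th factor of
$\fg^{\ot n}$. Let $P_j,M_j\in L(n,1)$. Suppose that $\sum_jP_jD_{i_j}M_j^t$ kills
the multilinear part of $C_n\subset F(C_n)$ whenever the $v_i$ are eigenvectors of
$D$. Then it is zero for all $\fg$ and $D$.
\end{lemma}

\begin{proof}
1) The identity $\delta[x,y]=x\cdot\delta y-y\cdot\delta x$ moves a cobracket
applied to a Lie polynomial onto its arguments. So all cobrackets can be made to
precede all brackets.

2) The sum of the terms with $n_j=n$ depends only on the class of the corresponding
tensor $z=\sum P_j\ot M_j$ in the $\SG_n$-coinvariants. The multilinear part of
$C_n^{\ot p}$ is $L(n,p)^*$. For $y$ in it, the component of the value at $y$ that
has length $n$ in the generators is
$$
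\sum_{s\in\SG_n}\sum_j\langle sM_j,y\rangle\,(sP_j)(v_1,\ldots,v_n).
$$
If this is zero for all $y$, then $\sum_s sz=0$, so the class of $z$ is zero.

3) The same argument applies to
$z=\sum P_j\ot e_{i_j}\ot M_j\in L(n,1)\ot\KK^n\ot L(n,1)$.
\end{proof}

Thus an identity between universal maps that holds in finite type holds in general.
Moreover, the linear relations between composites are defined over $\QQ$.

\subsection{Shuffle algebras and tensor algebras}

Let $\omega=(B_{pq})$ be a family with $B_{pq}\in L(p+q,1)[[\hbar]]$ and
$$
B_{10}=B_{01}=\id,\qquad B_{p0}=B_{0p}=0\quad(p\neq1),\qquad
B_{11}(x|y)=\tfrac12[x,y].
$$
For a Lie algebra $\A$, let $\Sh^\omega(\A)$ be $T(\A)[[\hbar]]$, spanned by words
$(x_1\ldots x_n)$, with the deconcatenation coproduct $\Delta$. Let $\pr$ be the
projection on words of length one. The product is the unique coalgebra morphism
$\Sh^\omega(\A)^{\ot2}\to\Sh^\omega(\A)$ whose composite with $\pr$ is
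$\sum B_{pq}$. It is the shuffle product plus shorter words of Lie polynomials, and
$(x)(y)-(y)(x)=([x,y])$. We let $\cB(\KK)$ be the set of families for which this
product is associative for every $\A$.

Put $B^\vee_{pq}(x_1,\ldots,x_p|y_1,\ldots,y_q)=B_{pq}(x_p,\ldots,x_1|y_q,\ldots,y_1)$.
Reversal of words shows that $\omega\mapsto\omega^\vee$ is an involution of
$\cB(\KK)$.

For a Lie coalgebra $\fc$, let $T^\omega(\fc)$ be the algebra $T(\fc)[[\hbar]]$
with the multiplicative coproduct given by
\begin{equation}\label{e:T}
\Delta x=\sum_{p,q}\hbar^{p+q-1}B_{pq}^t(x),\qquad x\in\fc,\quad
B_{pq}^t(x)\in(\fc^{\ot p}\ot\fc^{\ot q})[[\hbar]].
\end{equation}
Consider the pairing in which words of different lengths are orthogonal and
\begin{equation}\label{e:pair}
\langle(\xi_n\ldots\xi_1),x_1\cdots x_n\rangle=\hbar^{-n}\prod_i\langle\xi_i,x_i\rangle.
\end{equation}
It transposes the product of $T^\omega(\fc)$ into the opposite of deconcatenation,
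and hence its coproduct into the product of $\Sh^{\omega^\vee}(\fc^*)$. Taking
$\fc=C_n$, we see that (\ref{e:T}) is coassociative for all $\fc$ exactly when
$\omega\in\cB(\KK)$.

Two families are {\em equivalent} if there is a universal bialgebra isomorphism
$T^\omega(\fc)\to T^{\omega'}(\fc)$ of the form
$x\mapsto\sum_{n\geq1}\hbar^{n-1}P_n^t(x)$, with $P_n\in L(n,1)[[\hbar]]$ and
$P_1=\id$. The set of classes $[\omega]$ is $\Sha(\KK)$.

\subsection{Two invariants of a quantization functor}

A {\em universal quantization functor} $Q$ is a Hopf algebra structure $Q(\fg)$ on
$S(\fg)[[\hbar]]$, given by universal maps, with the following classical limit.
Modulo $\hbar$ it is $U\fg$, identified with $S(\fg)$ by symmetrization, and
$(\Delta-\Delta^\op)x\equiv\hbar\delta x$ modulo $\hbar^2$ for $x\in\fg$. The
antipode comes for free, by inverting $\id$ for convolution order by order. We
identify two functors related by a universal isomorphism congruent to $\id$ modulo
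$\hbar$, and obtain the set $\Quant(\KK)$.

\begin{lemma}\label{l:beta}
For each $Q$ there are $\omega\in\cB(\KK)$ and a universal isomorphism
$T^\omega(\fc)\to Q(F(\fc))$ deforming the identification $T(\fc)=UF(\fc)$. The
class $\beta_\KK(Q)=[\omega]$ depends only on the class of $Q$.
\end{lemma}

\begin{proof}
The inclusion of $\fc$ extends to an algebra morphism
$T(\fc)[[\hbar]]\to Q(F(\fc))$. It is universal in $\fc$ and reduces to the PBW
isomorphism, so it has a universal inverse. A composite $\fc\to\fc^{\ot n}$
contains $n-1$ cobrackets. So the transported coproduct has the form (\ref{e:T}),
with $B_{11}=\frac\kappa2[\ ,\ ]$ and $\kappa\equiv1$ modulo $\hbar$. The counit,
being universal, kills $\fc$, and this gives the required $B_{p0}$ and $B_{0p}$.
Multiplying the generators by $\kappa$ normalizes $B_{11}$.

Two choices, for the same or for isomorphic functors, differ by an isomorphism
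$x\mapsto\sum\hbar^{n-1}P_n^t(x)$ in which $P_1$ is an invertible scalar. Comparing
the $\wedge^2\fc$-components of the coproducts gives $P_1=P_1^2$. So $P_1=1$.
\end{proof}

Next, grade universal maps by the number of {\em vertices}, that is, of brackets
and cobrackets together. The component $\fg\ot\fg\to\fg$ of the commutator of $Q$
has one-vertex part $a\mu$. The component $\fg\to\fg\ot\fg$ of $\Delta-\Delta^\op$
has one-vertex part $b\hbar\delta$. We set
$$
u(Q)=ab\in1+\hbar\KK[[\hbar]].
$$
A universal automorphism of $S(\fg)[[\hbar]]$ has no one-vertex part, because $\mu$
and $\delta$ are antisymmetric. Its part without vertices is a scalar $\kappa_n$ on
each $S^n(\fg)$. So it changes $(a,b)$ into $(a/\kappa_1,b\kappa_1)$, and $u(Q)$
depends only on the class of $Q$.

\section{$R$-matrices in shuffle algebras}\label{s:R}

In this section and the next, $\omega\in\cB(\KK)$ is fixed and $\Sh=\Sh^\omega$.

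\begin{prop}[\cite{E1}]\label{p:R}
Let $\A,\B$ be Lie algebras and $\rho\in\hbar(\A\ot\B)[[\hbar]]$. There is a unique
$R=R^\omega(\rho)=1+\sum_{p,q\geq1}Y_{pq}$ in $\Sh(\A)\ot\Sh(\B)$, with
$Y_{pq}\in\hbar(\A^{\ot p}\ot\B^{\ot q})[[\hbar]]$ and $Y_{11}=\rho$, such that
\begin{equation}\label{e:QT}
(\Delta\ot\id)R=R^{13}R^{23},\qquad(\id\ot\Delta)R=R^{13}R^{12}.
\end{equation}
Each term of $R-1-\rho$ is formed from at least two copies of $\rho$, by arranging
their first legs into a word of Lie polynomials, and likewise their second legs.
\end{prop}

\begin{proof}
Put $Y=R-1$, $U=Y^{13}Y^{23}$ and $V=Y^{13}Y^{12}$. Let $\bar\Delta$ be
deconcatenation into two nonempty words. Then (\ref{e:QT}) reads
$(\bar\Delta\ot\id)Y=U$ and $(\id\ot\bar\Delta)Y=V$. These equations express each
$Y_{pq}$ other than $Y_{11}$ quadratically in $Y$. This gives uniqueness and the
last assertion.

Suppose that $Y$ solves the equations modulo $\hbar^n$, as $Y=\rho$ does for $n=1$.
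Compute modulo $\hbar^{n+1}$. Applying $\bar\Delta$ to the first or to the second
factor of $U$ gives the same result $Y^{14}Y^{24}Y^{34}$. So the components of $U$
in $\A^{\ot i}\ot\A^{\ot(p-i)}\ot\B^{\ot q}$, for $0<i<p$, are one and the same
tensor $U_{pq}$. In the same way $V$ defines $V_{pq}$ for $q\geq2$. Now
$(\id\ot\id\ot\bar\Delta)U$ and $(\bar\Delta\ot\id\ot\id)V$ are the parts with four
nonempty words of $R^{14}R^{13}R^{24}R^{23}$ and $R^{14}R^{24}R^{13}R^{23}$. These
products are equal, so $U_{pq}=V_{pq}$ for $p,q\geq2$. Replacing $Y_{pq}$ by
$U_{pq}$ or $V_{pq}$ does not change $Y$ modulo $\hbar^n$, and solves the equations
modulo $\hbar^{n+1}$.
\end{proof}

\section{Solution of QYBE}

Let $\fg$ be of finite type, and let $(a_i)$, $(b_i)$ be dual homogeneous bases of
$\fg$ and $\fg^*$. The double $\D=\fg\oplus\fg^*$ has its invariant form, and
\begin{equation}\label{e:double}
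\langle[\xi,\eta],x\rangle=\langle\xi\ot\eta,\delta x\rangle,\qquad
[\xi,x]=-\langle\xi,x'\rangle x''+\xi\circ\ad_x
\end{equation}
for $x\in\fg$ and $\xi,\eta\in\fg^*$. The element $r=\sum a_i\ot b_i$ solves the
classical Yang--Baxter equation (CYBE). We complete tensor products with respect to
the grading as well. All products below involve only $r^{ij}$ with $i<j$, so they
are finite in each multidegree and at each order in $\hbar$.

Let $\rho$ be admissible and $R=R^\omega(\rho)$. By Proposition \ref{p:R},
$R-1-\hbar r$ is a formal $\KK[[\hbar]]$-linear combination of terms
\begin{equation}\label{e:shape}
\hbar^j\sum P(a_{i_1},\ldots,a_{i_j})\ot M(b_{i_1},\ldots,b_{i_j}),\qquad
j\geq2,\ P\in L(j,p),\ M\in L(j,q).
\end{equation}
We want $Z=R^{12}R^{13}R^{23}-R^{23}R^{13}R^{12}$ to vanish. By CYBE,
$Z=O(\hbar^3)$.

\subsection{Cohomological formulation}

A pair of linear maps $f:\fg\ot\fg\to\fg$, $h:\fg\to\fg\ot\fg$ is a {\em cocycle}
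if
\begin{align}
f(x,[y,z])&=f([x,y],z)-f([x,z],y)+[f(x,y),z]-[f(x,z),y],\tag{A}\\
\delta f(x,y)-h([x,y])&=x'\ot f(x'',y)+y'\ot f(x,y'')
 +\big(f(x,y')+f(y',x)\big)\ot y''\tag{B}\\
&\qquad-(\ad_x\ot\id)\big(h(y)+h(y)^{21}\big)+y\cdot h(x).\notag
\end{align}
For an endomorphism $\sigma$ of $\fg$, let $\pa\sigma$ be the pair
$$
f(x,y)=[\sigma x,y]-\sigma[x,y],\qquad h=(\id\ot\sigma)\delta-\delta\sigma.
$$
It is a cocycle. Indeed, (A) follows from the Jacobi identity, and both sides of
(B) expand to
$\sigma x\cdot\delta y-y\cdot\delta\sigma x-(\id\ot\sigma)(x\cdot\delta y-y\cdot\delta x)$.

We say that an operation $\sigma$ has {\em order} $k$ if it contains $k$
cobrackets. A pair of operations $(f,h)$ has order $k$ if $f$ contains $k$
cobrackets and $h$ contains $k+1$. Equations (A) and (B) are homogeneous for the
order, and $\pa$ preserves it.

These notions arise from the differential of \cite{E1}. For $X\in\D^{\ot m}$ put
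$$
dX=\sum_{i=1}^{m+1}(-1)^{i+1}\Big[\sum_{j>i}r^{ij}-\sum_{j<i}r^{ji},\
X^{1\ldots\hat\imath\ldots m+1}\Big].
$$
View tensors as multilinear forms on $\D$, and write $w=w^++w^-$ with $w^+\in\fg$
and $w^-\in\fg^*$. By invariance of the form, $dX(w_1,\ldots,w_{m+1})$ equals
\begin{equation}\label{e:d}
\sum_i(-1)^{i+1}\Big(\sum_{j<i}X(\ldots,[w_i^+,w_j],\ldots,\hat w_i,\ldots)
-\sum_{j>i}X(\ldots,\hat w_i,\ldots,[w_i^-,w_j],\ldots)\Big).
\end{equation}
We identify $X\in\fg\ot\D\ot\fg^*$ with the pair $(f,h)$ given by
$X(\xi,x,y)=\langle\xi,f(x,y)\rangle$ and
$X(\xi,\eta,y)=\langle\xi\ot\eta,h(y)\rangle$. For $m=2$, formula (\ref{e:d}) gives
$d((\sigma\ot\id)r)=\pa\sigma$. For $m=3$, the equations $dX(\xi,x,y,z)=0$ and
$dX(\xi,\eta,x,y)=0$ read
\begin{align*}
X([y,\xi],x,z)+X(\xi,[y,x],z)&=X([z,\xi],x,y)+X(\xi,[z,x],y)+X(\xi,x,[z,y]),\\
X([\xi,\eta],x,y)-X(\xi,\eta,[x,y])&=-X(\eta,[\xi,x],y)-X(\eta,x,[\xi,y])
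 +X(\xi,x,[\eta,y])\\
&\qquad+X([x,\xi],\eta,y)-X([y,\xi],\eta,x)-X(\xi,[y,\eta],x).
\end{align*}
By (\ref{e:double}), these are (A) and (B).

\begin{prop}\label{p:obs}
Suppose that $Z=\hbar^nX+O(\hbar^{n+1})$ for all $\fg$ of finite type. Then $X$
lies in $\fg\ot\D\ot\fg^*$, and it is a cocycle $(f,h)$ made of operations, with
components of order at most $n-2$.
\end{prop}

\begin{proof}
Let $\Delta_i$ split the factor $i$ into two factors $i,i'$. By (\ref{e:QT}),
\begin{align*}
\Delta_1Z&=R^{12}R^{13}Z^{1'23}+Z^{123}R^{1'3}R^{1'2},\\
\Delta_2Z&=R^{12'}Z^{123}R^{2'3}+R^{23}Z^{12'3}R^{12},\\
\Delta_3Z&=Z^{123'}R^{13}R^{23}+R^{23'}R^{13'}Z^{123}.
\end{align*}
So $X$ is primitive in each factor, and $X\in\fg\ot\D\ot\fg^*$.

The product $R^{12}R^{13}R^{23}R^{14}R^{24}R^{34}$ can be reversed by four
Yang--Baxter moves in two ways, as in Zamolodchikov's tetrahedron equation.
Comparing the errors gives
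\begin{multline*}
R^{12}R^{13}R^{14}Z^{234}+R^{12}Z^{134}R^{24}R^{23}
+R^{34}Z^{124}R^{13}R^{23}+R^{34}R^{24}R^{14}Z^{123}\\
=Z^{234}R^{14}R^{13}R^{12}+R^{23}R^{24}Z^{134}R^{12}
+R^{23}R^{13}Z^{124}R^{34}+Z^{123}R^{14}R^{24}R^{34}.
\end{multline*}
The coefficient of $\hbar^{n+1}$ in this identity is $dX=0$.

By (\ref{e:shape}), $X$ is a combination of terms
$\sum L_1(a_I,a_J)\ot L_2(b_I,a_K)\ot L_3(b_J,b_K)$. Here the $L_i$ are Lie
polynomials, and $I,J,K$ are multi-indices of total length $j\leq n$. Expand the
three Lie trees in the structure constants of $\D$, which up to sign are those of
$\mu$ and $\delta$. We get a sum of oriented graphs with $2j-3$ vertices $\mu$ or
$\delta$. An edge joining two of the trees points to the one with the lower index,
so there are no oriented cycles. Hence $f$ and $h$ are operations, and the term
considered has order $j-2$.
\end{proof}

\begin{prop}\label{p:van}
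1) Every cocycle of order $k$ made of operations is $\pa\sigma$ for an operation
$\sigma$ of order $k$.

2) An operation $\sigma$ of order $k\geq1$ with $\sigma[x,y]=[\sigma x,y]$ is zero.
\end{prop}

\begin{proof} See Appendix \ref{app}. \end{proof}

Part 2) shows that $\cG_0=1+\hbar\KK[[\hbar]]$. As $\pa(\id)=0$, part 1) says that
there is no nonzero cocycle of order $0$. (Two classes of this order are listed in
\cite{E1}, but $\mu$, for instance, fails (A). This order plays no role there.)

\subsection{Proof of Theorem \ref{t:QYBE}}

Let $n\geq3$. Adding $\hbar^{n-1}(\sigma\ot\id)r+O(\hbar^n)$ to $\rho$ changes $R$
by the same amount modulo $\hbar^n$. So it changes $Z$ by $\hbar^n\pa\sigma$ modulo
$\hbar^{n+1}$.

Start from $\rho=\hbar r$, and suppose that $Z=\hbar^nX+O(\hbar^{n+1})$. By
Propositions \ref{p:obs} and \ref{p:van}, $X=-\pa\sigma$, where the components of
$\sigma$ have orders between $1$ and $n-2$. Then $\rho+\hbar^{n-1}(\sigma\ot\id)r$
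is admissible and gives $Z=O(\hbar^{n+1})$. The limit is a solution.

If two solutions first differ by $\hbar^{n-1}(\sigma\ot\id)r$, then $\pa\sigma=0$
and $\sigma$ has no component of order $0$. So $\sigma=0$. \qed

\begin{remark}
If $r_\A\in\A\ot\A$ solves CYBE, there are a finite-dimensional Lie bialgebra and a
Lie algebra morphism from its double to $\A$ that takes $r$ to $r_\A$
\cite[Section 5]{EK}. So Theorem \ref{t:QYBE} quantizes every solution of CYBE,
which is the form it takes in \cite{E1}. We do not need this below.
\end{remark}

\section{Quantization of Lie bialgebras}

Fix $\omega\in\cB(\KK)$. In this section $\Sh=\Sh^{\omega^\vee}$, and $R=R_\fg$ is
the solution of QYBE that Theorem \ref{t:QYBE} attaches to $\omega^\vee$. This
choice avoids the opposite algebra that occurs in \cite{E1}.

\subsection{Construction of $Q^\omega$}

For $w=(i_1,\ldots,i_n)$ put $|w|=n$, $a_w=a_{i_1}\cdots a_{i_n}\in T(\fg)$ and
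$b_w=(b_{i_n}\ldots b_{i_1})$. Define $\ell:T^\omega(\fg)\to\Sh(\fg)$ by
\begin{equation}\label{e:ell}
R=\sum_w\hbar^{|w|}\ell(a_w)\ot b_w.
\end{equation}
The term (\ref{e:shape}) contributes $\hbar^{j-q}PM^t$ to $\ell$, and $M^t$
contains $j-q$ cobrackets. So $\ell$ is universal, and makes sense for every Lie
bialgebra. By (\ref{e:pair}) and (\ref{e:QT}) it is a bialgebra morphism. Its part
without cobrackets is $x_1\cdots x_n\mapsto(x_1)\cdots(x_n)$.

Let $s:S(\fg)\to T(\fg)$ be symmetrization, and let $e:\Sh(\fg)\to S(\fg)[[\hbar]]$
send $(x_1\ldots x_n)$ to $x_1\cdots x_n/n!$. Modulo $\hbar$, the map $e\ell s$ is
the identity plus terms that lower the degree. So it has a universal inverse. We
put $\pi=(e\ell s)^{-1}e\ell$, so that $\pi s=\id$.

\begin{prop}\label{p:flat}
We have $\ell=\ell s\pi$. The bialgebra $T^\omega(\fg)/\Ker\ell\simeq\Imm\ell$,
identified with $S(\fg)[[\hbar]]$ by $\pi$, defines a universal quantization
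functor $Q^\omega$. The module $\Imm\ell$ is a direct summand of $\Sh(\fg)$.
\end{prop}

\begin{proof}
It is enough to prove the first assertion in finite type. By (\ref{e:ell}), QYBE
says that $\ell\ot\id\ot\id$ kills
$$
\sum_{v,w}\hbar^{|v|+|w|}\big(a_va_w\ot(b_v\ot b_w)R-a_wa_v\ot R(b_v\ot b_w)\big).
$$
Take the coefficient of $(b_i)\ot(b_j)$ in the last two factors. The term with
$|v|+|w|=0$ vanishes. The terms with $|v|+|w|=1$ contain a commutator with $R$, so
they lie in $\hbar^2\fg[[\hbar]]$. The other terms add up to
$\hbar^2(a_ia_j-a_ja_i)$ modulo $\hbar^3$. Dividing by $\hbar^2$, we get an element
of $\Ker\ell$ congruent modulo $\hbar$ to $a_ia_j-a_ja_i-z$, with $z\in\fg$.
Applying $\ell$ modulo $\hbar$ shows that $z=[a_i,a_j]$.

By PBW and completeness, it follows that
$T^\omega(\fg)=s(S(\fg)[[\hbar]])+\Ker\ell$. The maps $\ell$ and $\ell s\pi$ agree
on both summands, so they are equal.

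For any $\fg$, then, $\Ker\ell=\Ker\pi$, and $\Imm\ell$ is the image of the split
injection $\ell s$. The product and coproduct of $Q^\omega$ are those of
$T^\omega(\fg)$ composed with $s$ and $\pi$, so they are universal. Modulo $\hbar$,
the map $\pi$ kills the ideal generated by the $xy-yx-[x,y]$, and $\pi s=\id$. So
$\pi$ reduces to the canonical map $T(\fg)\to U\fg$. Finally, (\ref{e:T}) gives
$(\Delta-\Delta^\op)x\equiv\hbar\delta x$ modulo $\hbar^2$.
\end{proof}

For $u\in1+\hbar\KK[[\hbar]]$, let $Q^\omega_u$ be obtained from $Q^\omega$ by
replacing $\delta$ by $u\delta$. Replacing $\mu$ by $u\mu$ instead gives an
isomorphic functor, since $x\mapsto ux$ is an isomorphism
$(\fg[[\hbar]],u\mu,\delta)\to(\fg[[\hbar]],\mu,u\delta)$. Let $\pi_u$ be $\pi$
with $\mu$ replaced by $u\mu$. As $T^\omega(\fg)$ does not involve $\mu$, the map
$\pi_u$ is a bialgebra morphism from $T^\omega(\fg)$ onto this second form of
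$Q_u^\omega(\fg)$.

\begin{lemma}\label{l:inv}
$\beta_\KK(Q^\omega_u)=[\omega]$ and $u(Q^\omega_u)=u$.
\end{lemma}

\begin{proof}
The composite of $T^\omega(\fc)\to T^\omega(F(\fc))$ with $\pi_u$ is a universal
bialgebra morphism deforming $T(\fc)=UF(\fc)$. This gives the first equality. The
part of $\ell$ without cobrackets kills $xy-yx-[x,y]$, so $a=1$ for $Q^\omega$.
Since $\pi$ is the identity on $\KK\oplus\fg$, formula (\ref{e:T}) gives $b=1$.
Passing to $Q_u^\omega$ multiplies $b$ by $u$.
\end{proof}

\subsection{Behaviour under duals and doubles}\label{s:dual}

Let $U$ be a quantized universal enveloping (QUE) algebra with finite-dimensional
classical limit $\fg$. We recall two facts \cite{D1,G}.

1) The QUE dual $U^\star$ is the $\hbar$-adic completion of the
$\KK[[\hbar]]$-algebra generated by the $\varphi/\hbar$, where $\varphi$ is a
linear form on $U$ with $\varphi(1)=0$. It quantizes $\fg^*$, and $\varphi/\hbar$
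reduces to the form that $\varphi$ induces on $\fg$.

2) The double $D(U)$ is the unique QUE algebra that contains $U$ and
$U^{\star\cop}$ as Hopf subalgebras, such that multiplication
$U\ot U^{\star\cop}\to D(U)$ is bijective and the canonical element $R$ satisfies
$R\Delta=\Delta^\op R$.

The cobracket $w\mapsto w\cdot r$ makes $\D$ a Lie bialgebra, with subbialgebras
$\fg$ and $\fg^{*\cop}$. A functor $Q$ is {\em compatible with duals and doubles}
if there are canonical isomorphisms $Q(\fg^{*\cop})\simeq Q(\fg)^{\star\cop}$ and
$Q(\D)\simeq D(Q(\fg))$ for finite-dimensional $\fg$, the canonical element being
functorial in $\fg$.

\begin{prop}\label{p:comp}
Each $Q_u^\omega$ is compatible with duals and doubles.
\end{prop}

\begin{proof}
Assume first that $u=1$. The double of $\fg^{*\cop}$ is $\D$, with canonical
element $-r^{21}$. The element $(R_\fg^{21})^{-1}$ satisfies (\ref{e:QT}) and QYBE.
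By (\ref{e:shape}), its image under $\pr\ot\pr$ is an admissible series in
$-r^{21}$. This holds for all $\fg$ of finite type, so uniqueness in Theorem
\ref{t:QYBE} gives
\begin{equation}\label{e:flip}
R_{\fg^{*\cop}}=(R_\fg^{21})^{-1}.
\end{equation}

Now let $\fg$ be finite-dimensional. Let $U_+$, $U_-$ and $U$ be the images of
$\ell$ for $\fg$, $\fg^{*\cop}$ and $\D$. As $\ell$ is natural,
$U_\pm\subset U\subset\Sh(\D)$. By (\ref{e:ell}) we have $R\in U_+\ot\Sh(\fg^*)$,
and by (\ref{e:flip}) we have $R\in\Sh(\fg)\ot U_-$. The $U_\pm$ are direct
summands, so $R\in U_+\ot U_-$, where it is $1+\hbar r$ to first order.

By (\ref{e:QT}), the map $\varphi\mapsto(\varphi\ot\id)R$ from linear forms on
$U_+$ to $U_-$ preserves products and reverses coproducts. If $\varphi(1)=0$, the
image of $\varphi$ is divisible by $\hbar$, and the quotient reduces to
$\varphi|_\fg$. So we obtain a Hopf algebra morphism $U_+^{\star\cop}\to U_-$ that
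reduces to the identity of $U\fg^*$. It is an isomorphism, and it identifies $R$
with the canonical element.

Multiplication $U_+\ot U_-\to U$ is bijective by PBW. By (\ref{e:QT}), QYBE reads
$$
R^{12}\,(\Delta\ot\id)(R)=(\Delta^\op\ot\id)(R)\,R^{12}.
$$
So $R\Delta=\Delta^\op R$ on $U_+$. The same statement for $\fg^{*\cop}$, together
with (\ref{e:flip}), gives this identity on $U_-$. Hence $U=D(U_+)$. For a morphism
$\psi:\fg\to\fg_1$ of Lie bialgebras, (\ref{e:shape}) gives
$(\Sh(\psi)\ot\id)R_\fg=(\id\ot\Sh(\psi^*))R_{\fg_1}$, which is the required
functoriality.

Replacing $\delta$ by $u\delta$ amounts to replacing $r$ by $ur$. All the
identities above are homogeneous in $r$, so the argument applies to $Q_u^\omega$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

\subsection{Comparison of two quantizations}

\begin{prop}\label{p:nu}
Let $\nu:\fg\ot\fg\to\fg$ be an antisymmetric operation such that
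\begin{equation}
\delta\nu(x,y)=\nu(x,y')\ot y''+y'\ot\nu(x,y'')+\nu(x',y)\ot x''+x'\ot\nu(x'',y).
\tag{C}
\end{equation}
Then $\nu$ is a multiple of $\mu$.
\end{prop}

\begin{proof} See Appendix \ref{app}. \end{proof}

\begin{prop}\label{p:rigid}
If $\beta_\KK(Q)=[\omega]$, then $Q\simeq Q^\omega_u$ for some $u$.
\end{prop}

\begin{proof}
Compose $T^\omega(\fg)\simeq Q(F(\fg))$ with the map induced by the Lie bialgebra
morphism $F(\fg)\to\fg$. We get a universal bialgebra morphism
$\pi':T^\omega(\fg)\to Q(\fg)$ deforming $T(\fg)\to U\fg$. After transporting $Q$
by $\pi's$, we may assume that $\pi's=\id$. It suffices to find $u$ with
$\pi'=\pi_u$.

Suppose that $\pi'\equiv\pi_u$ modulo $\hbar^n$, which is true for $n=1$ and $u=1$.
The elements
$$
\zeta(x,y)=(\id-s\pi_u)(xy-yx),\qquad x,y\in\fg,
$$
lie in $\Ker\pi_u$ and reduce to $xy-yx-[x,y]$. So they generate $\Ker\pi_u$ as a
closed ideal. Let $\nu(x,y)\in U\fg$ be the reduction of
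$$
\hbar^{-n}\pi'\zeta(x,y)=\hbar^{-n}(\pi'-\pi_u)(xy-yx).
$$

For $z\in\Ker(\pi_u\ot\pi_u)$, let $N(z)\in(U\fg)^{\ot2}$ be the reduction of
$\hbar^{-n}(\pi'\ot\pi')z$. It depends only on $z$ modulo $\hbar$, because the
target of $\pi_u\ot\pi_u$ is torsion-free. Applying $N$ to
$\Delta\zeta\equiv\zeta\ot1+1\ot\zeta$ shows that $\nu(x,y)$ is primitive. So $\nu$
is an operation with values in $\fg$. By (\ref{e:T}), we also have modulo $\hbar$
$$
\hbar^{-1}(\Delta-\Delta^\op)\zeta(x,y)\equiv
\zeta(x,y')\ot y''+y'\ot\zeta(x,y'')+\zeta(x',y)\ot x''+x'\ot\zeta(x'',y).
$$
Applying $N$ gives (C). Therefore $\nu=c\mu$ with $c\in\KK$.

Replacing $u$ by $u+c\hbar^n$ adds $c\hbar^n[x,y]$ to $\pi_u(xy-yx)$ modulo
$\hbar^{n+1}$. So we may assume that $\nu=0$. Then $\pi'$ vanishes modulo
$\hbar^{n+1}$ on the $\zeta(x,y)$, hence on $\Ker\pi_u$. So
$\pi'-\pi_u=\pi'(\id-s\pi_u)$ vanishes modulo $\hbar^{n+1}$. We conclude by passing
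to the limit.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{l:inv} and Proposition \ref{p:rigid}, the map
$$
\Quant(\KK)\to\Sha(\KK)\times(1+\hbar\KK[[\hbar]]),\qquad
Q\mapsto(\beta_\KK(Q),u(Q)),
$$
is bijective, with inverse $\ve_\KK([\omega],u)=Q^\omega_u$. The second factor is
$\cG_0$ by Proposition \ref{p:van}. By Proposition \ref{p:comp}, every functor is
compatible with duals and doubles.

An extension of $\KK$, or an automorphism of $\KK[[\hbar]]$, acts on the
coefficients of the $B_{pq}$. It also acts on universal maps, through the
coefficients of the composites of $\mu$ and $\hbar\delta$. This preserves
identities, since the relations between composites are defined over $\QQ$. The maps
$\beta_\KK$ and $u$ commute with these actions by their definitions. Hence so do
$\ve_\KK$ and $\alpha_\KK$. \qed

\begin{remark}\label{r:weak}
One may weaken universality, asking only that the coefficient of each power of
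$\hbar$ be an operation. The proof of Proposition \ref{p:rigid} applies unchanged
to any such functor on which $\beta_\KK$ is defined, that is, whose restriction to
free Lie bialgebras is some $T^\omega$. So these functors too are isomorphic to the
$Q^\omega_u$.
\end{remark}

\begin{remark}\label{r:cop}
Put $Q^c(\fg)=Q(\fg^\cop)^\cop$, so that $Q(\fg)^\star\simeq Q^c(\fg^*)$. The
antipode, reversal of words and $x\mapsto-x$ give an isomorphism
$T^\omega(\fc^\cop)^\cop\simeq T^{\omega^\vee}(\fc)$. Also $u(Q^c)=u(Q)$. Hence
$(Q^\omega_u)^c\simeq Q_u^{\omega^\vee}$. So compatibility with duals holds
universally without the opposite coproducts exactly when $[\omega^\vee]=[\omega]$.
\end{remark}

\appendix

\section{Universal cocycles (proof of Propositions \ref{p:van} and \ref{p:nu})}
\label{app}

\subsection{Lie bialgebras of rank one and two}

Let $\HH$ be a vector space with zero bracket and cobracket. Given
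$\lambda\in\HH^*$ and $H\in\HH$, the formulas
$$
[D,x]=\lambda(D)x\quad(D\in\HH),\qquad\delta x=H\wedge x
$$
define a Lie bialgebra $\HH\oplus\KK x$, which we call {\em of rank one}.

We need one more example. For $a\in\KK$, let $\mathfrak e_a$ have basis $H,K,x,y$,
with $[H,K]=[x,y]=0$, $\delta H=\delta K=0$ and
$$
[H,x]=x,\quad[H,y]=y,\quad[K,x]=-x,\quad[K,y]=ay,\quad
\delta x=H\wedge x,\quad\delta y=K\wedge y.
$$
It is a Lie bialgebra, since $x\cdot\delta y=x\wedge y=y\cdot\delta x$. Omitting
$x$ or $y$ leaves a subbialgebra of rank one. By Lemma \ref{l:detect}, 1), every
operation $\fg\ot\fg\to\fg$ vanishes on $x\ot y$ and $y\ot x$.

\begin{lemma}\label{l:rank}
Let $(f,h)$ be a cocycle of order $k$ made of operations. If $k=0$, it is zero. If
$k\geq1$, then after subtracting a multiple of $\pa((\mu\delta)^k)$ it vanishes on
all Lie bialgebras of rank one.
\end{lemma}

\begin{proof}
By Lemma \ref{l:detect}, 1), there are constants $c_1,\ldots,c_4$ such that in
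rank one
\begin{gather*}
f(D,x)=c_1\lambda(H)^k\lambda(D)x,\qquad f(x,D)=c_2\lambda(H)^k\lambda(D)x,\\
h(x)=\lambda(H)^k(c_3\,x\ot H+c_4\,H\ot x),
\end{gather*}
while $f(x,x)$, $f(\HH,\HH)$ and $h(\HH)$ are zero. Equation (A) at $(D,x,D)$ gives
$\lambda(D)f(x,D)=0$, so $c_2=0$. Equation (B) at $(x,y)$ in $\mathfrak e_1$ reads
$$
0=-(2c_1+c_2+2c_3+c_4)\,x\ot y+(c_2-c_4)\,y\ot x.
$$
So $c_4=0$ and $c_3=-c_1$.

If $k=0$, then $f$ and $h$ are multiples of $\mu$ and $\delta$. So $c_1=-c_2=0$,
and both vanish. If $k\geq1$, then $(\mu\delta)^k$ kills $\HH$ and multiplies $x$
by $2^k\lambda(H)^k$. Its coboundary has $c_1=-2^k\neq0$, which proves the lemma.
\end{proof}

\subsection{The Lie bialgebras $\B_t$}

Fix $n$. Let $\N=F(C_n)$, and let $\HH=\KK^n$ act on $\N$ through the weights. Let
$E\in\HH$ be the element that acts by the total degree $|y|$. For $t\in\KK$ put
$$
\delta D=0\quad(D\in\HH),\qquad
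\delta c=\delta_{C_n}c+t|c|\,E\wedge c\quad(c\in C_n).
$$
This makes $\HH\oplus C_n$ a Lie coalgebra: its dual is the semidirect product in
which $\HH^*$ acts on the free Lie algebra by multiples of the degree derivation.
As $\delta$ preserves weights, it extends to a cocycle on $\HH\ltimes\N$. The
co-Jacobi identity holds on generators, hence everywhere. We obtain a Lie bialgebra
$\B_t$ of finite type. Its bracket does not depend on $t$, its cobracket is affine
in $t$, and $\B_0$ contains $F(C_n)$. Induction on the length of a Lie word gives
$$
\delta y=\bar\delta y+t|y|\,E\wedge y,\qquad\bar\delta y\in\wedge^2\N,
$$
for homogeneous $y\in\N$. Put $\fp=\Ker\bar\delta\subset\N$.

\begin{lemma}\label{l:split}
Let $t\neq0$.

1) We have $\N=\fp\oplus[\N,\N]$.

2) Consider an operation that vanishes in rank one. It vanishes on
$\HH\oplus\KK y$ for each weight vector $y\in\fp$. If it has one output, then on
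$\B_t$ it takes values in $[\N,\N]$.
\end{lemma}

\begin{proof}
1) By the cocycle identity, $\Lambda=\mu\delta$ is a derivation in every Lie
bialgebra. By transposition it is a coderivation. It kills $\HH$, and it sends
$c\in C_n$ to $2t|c|^2c$ plus words of length two. So it multiplies a Lie word in
generators of degrees $d_1,\ldots,d_j$ by $2t\sum d_i^2$, modulo longer words.

If $\sum d_i=m$ and $j\geq2$, then $\sum d_i^2<m^2$. So $\Lambda$ acts by $2tm^2$
on $\N_m/[\N,\N]_m$, and this is not an eigenvalue on $[\N,\N]_m$. Hence the
$2tm^2$-eigenspace in $\N_m$ is a complement to $[\N,\N]_m$. For the same reason,
$2tm^2$ is not an eigenvalue of $\Lambda\ot\id+\id\ot\Lambda$ on $(\N\ot\N)_m$. So
$\bar\delta$ kills this eigenspace. Conversely, $\bar\delta y=0$ implies
$\Lambda y=2t|y|^2y$.

2) For such $y$, the space $\HH\oplus\KK y$ is a subbialgebra of rank one. Next,
let $\xi$ be a linear form on $\N/[\N,\N]$ supported in a single weight. Then the
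identity of $\HH$ and $y\mapsto\xi(y)x$ define a morphism from $\B_t$ to a Lie
bialgebra of rank one. The kernels of these morphisms intersect in $[\N,\N]$.
\end{proof}

\subsection{Proof of Proposition \ref{p:van}}

We begin with part 2). In $\B_0$ we have $\sigma E=0$, since $\delta E=0$. So
$|y|\sigma y=\sigma[E,y]=0$ for homogeneous $y\in\N$. By Lemma \ref{l:detect},
$\sigma=0$.

For part 1), Lemma \ref{l:rank} allows us to assume that $k\geq1$ and that $(f,h)$
vanishes in rank one. Define an endomorphism $\tau$ of $\B_t$ by $\tau(\HH)=0$ and
$\tau y=-f(E,y)/|y|$ for homogeneous $y\in\N$.

\smallskip
{\em Step 1: $(f,h)=\pa\tau$ on $\B_t$ for $t\neq0$.} Consider the cocycle
$(\tilde f,\tilde h)=(f,h)-\pa\tau$. It preserves degrees, and
$\tilde f(E,\cdot)=0$. By Lemma \ref{l:split}, $\tau$ kills $\fp$ and takes values
in $[\N,\N]$. Therefore $\tilde f$ takes values in $[\N,\N]$, and
\begin{equation}\label{e:prim}
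\tilde f(\HH,\HH\oplus\fp)=\tilde f(\fp,\HH)=0,\qquad\tilde h(\HH\oplus\fp)=0.
\end{equation}

We show by induction on $m$ that $\tilde f$ and $\tilde h$ vanish in total degree
$m$. The case $m=0$ is contained in (\ref{e:prim}). Let $x,y\in\N$ be homogeneous
with $|x|+|y|=m$. Equation (A) at $(E,x,y)$ gives
\begin{equation}\label{e:sym}
|x|\tilde f(x,y)=|y|\tilde f(y,x).
\end{equation}
By the induction hypothesis, (B) reduces to
\begin{equation}\label{e:Bred}
\delta\tilde f(x,y)-\tilde h([x,y])
=tm\,E\ot\tilde f(x,y)-t|y|\big(\tilde f(x,y)+\tilde f(y,x)\big)\ot E.
\end{equation}
So $\bar\delta\tilde f(x,y)$ is the $\N\ot\N$-component of $\tilde h([x,y])$, which
is antisymmetric in $x$ and $y$. As $\bar\delta$ is injective on $[\N,\N]$, we get
$\tilde f(x,y)=-\tilde f(y,x)$. With (\ref{e:sym}) this gives $\tilde f(x,y)=0$.

Now (\ref{e:Bred}) gives $\tilde h([x,y])=0$. For $D\in\HH$, equation (A) at
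$(D,x,y)$ and at $(x,y,D)$ gives $\tilde f(D,[x,y])=\tilde f([x,y],D)=0$. Since
$\N=\fp\oplus[\N,\N]$, these equalities and (\ref{e:prim}) complete the induction.

\smallskip
{\em Step 2: $\tau$ is an operation.} Let $y\in\N$ have weight $\lambda$, and let
$D\in\HH$. Step 1 gives
\begin{equation}\label{e:weight}
f(D,y)=\frac{\lambda(D)}{|y|}f(E,y)
\end{equation}
for $t\neq0$. Both sides are polynomial in $t$, so this holds in $\B_0$ too.

Let $D$ be any element of a Lie bialgebra with $\delta D=0$. By Lemma
\ref{l:detect}, 1), $f(D,y)$ is a sum of Lie polynomials in $D$ and in the $k+1$
legs of an iterated cobracket of $y$. As $\ad_D$ is a derivation, we can write
$$
f(D,y)=\sum_jP_j(\ad_D)_{i_j}M_j^t(y),
$$
with fixed $P_j,M_j\in L(k+1,1)$. Put $\sigma=-\frac1{k+1}\sum_jP_jM_j^t$. This is
an operation of order $k$.

Take $n=k+1$, $t=0$ and $y\in C_n$ multilinear. Then the legs of $M_j^t(y)$ are
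$v_1,\ldots,v_n$ in some order. So each $(\ad_E)_i$ acts on it by $1$, and
$\sum_i(\ad_D)_i$ acts by $\lambda(D)$. Thus (\ref{e:weight}) says that
$$
\sum_jP_j(\ad_D)_{i_j}M_j^t(y)=\frac1{k+1}\sum_{i,j}P_j(\ad_D)_iM_j^t(y)
$$
for all $D\in\HH$. By Lemma \ref{l:detect}, 3), this identity holds in every Lie
bialgebra. Apply it to $D=E$ in $\B_t$, for any $n$ and $t$. It gives
$f(E,y)=-|y|\sigma y$. Since $\sigma(\HH)=0$, we get $\tau=\sigma$.

Therefore $(f,h)=\pa\sigma$ on $\B_t$ for all $t\neq0$, hence on $\B_0$, hence on
every $F(C_n)$. By Lemma \ref{l:detect}, 2), $(f,h)=\pa\sigma$. \qed

\subsection{Proof of Proposition \ref{p:nu}}

Equation (C) is homogeneous. So it suffices to show that $\nu=0$ when $\nu$
contains $k\geq1$ cobrackets. In rank one, $\nu(D,x)=c\lambda(H)^k\lambda(D)x$ for
a constant $c$. Equation (C) at $(x,y)$ in $\mathfrak e_a$ reads
$0=c(1-a^k)\,x\wedge y$. So $c=0$, and $\nu$ vanishes in rank one.

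Let $t\neq0$. By Lemma \ref{l:split}, $\nu$ maps $\B_t\ot\B_t$ into $[\N,\N]$. If
$\nu$ vanishes in total degrees less than $m$, the $\N\ot\N$-component of (C) gives
$\bar\delta\nu=0$ in degree $m$. So $\nu=0$ in degree $m$. Thus $\nu$ vanishes on
$\B_t$ for $t\neq0$, hence on $\B_0$. By Lemma \ref{l:detect}, $\nu=0$. \qed

\begin{thebibliography}{EK6}

\bibitem[D1]{D1} V.~Drinfeld, {\em Quantum groups}, Proc. ICM (Berkeley, 1986),
Amer. Math. Soc., 1987, 798--820.

\bibitem[D2]{D2} V.~Drinfeld, {\em On some unsolved problems in quantum group
theory}, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem[E1]{E1} B.~Enriquez, {\em Quantization of Lie bialgebras and shuffle
algebras of Lie algebras}, arXiv:math/0008128.

\bibitem[E2]{E2} B.~Enriquez, {\em On some universal algebras associated to the
category of Lie bialgebras}, arXiv:math/0101059.

\bibitem[E3]{E3} B.~Enriquez, {\em A cohomological construction of quantization
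functors of Lie bialgebras}, arXiv:math/0212325.

\bibitem[EG]{EG} B.~Enriquez, N.~Geer, {\em Compatibility of quantization functors
of Lie bialgebras with duality and doubling operations}, arXiv:0707.2337.

\bibitem[EK]{EK} P.~Etingof, D.~Kazhdan, {\em Quantization of Lie bialgebras, I},
arXiv:q-alg/9506005.

\bibitem[EK6]{EK6} P.~Etingof, D.~Kazhdan, {\em Quantization of Lie bialgebras,
part VI: quantization of generalized Kac--Moody algebras}, arXiv:math/0004042.

\bibitem[GK]{GK} O.~Gabber, V.~Kac, {\em On defining relations of certain
infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. 5 (1981), 185--189.

\bibitem[G]{G} F.~Gavarini, {\em The quantum duality principle}, Ann. Inst. Fourier
52 (2002), 809--834.

\bibitem[K]{K} V.~Kac, {\em Infinite dimensional Lie algebras}, 3rd ed., Cambridge
Univ. Press, 1990.

\bibitem[PS]{PS} J.~Pulmann, P.~\v Severa, {\em Quantization of Poisson Hopf
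algebras}, arXiv:1906.10616.

\bibitem[R]{R} N.~Reshetikhin, {\em Quantization of Lie bialgebras}, Internat.
Math. Res. Notices (1992), no.~7, 143--151.

\bibitem[S]{S} P.~\v Severa, {\em Quantization of Lie bialgebras revisited},
arXiv:1401.6164.

\bibitem[T]{T} D.~Tamarkin, {\em Quantization of Lie bialgebras via the formality
of the operad of little disks}, Geom. Funct. Anal. 17 (2007), 537--604.

\end{thebibliography}

\end{document}
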